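# Unbounded moment ratio in the pair contact process with diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasistationary state of the one-dimensional pair contact process with diffusion analytically. For every diffusion rate we prove an inequality limiting the weight of states with a moderate number of particles. It implies that, if the transition is continuous, the peak value of the moment ratio $m=\overline{\rho^2}/\overline{\rho}^{\,2}$ diverges with the system size $L$. In the limit of fast diffusion we solve the critical quasistationary state without any assumption, and find a power law, $m\simeq0.2437\,L^{1/4}$. In the same limit the reactive sector obeys finite-size scaling, with a scaling function given in closed form.

---

The pair contact process with diffusion (PCPD) [1,2] is a lattice model in which particles hop singly but react only in nearest-neighbor pairs. It has a transition to an absorbing phase, which consists of the empty lattice and the states with a single particle. Whether this transition belongs to the directed percolation (DP) class has long been disputed [3–5].

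One sign of unusual behavior was found by Dickman and de Menezes [6]. In their simulations the critical moment ratio $m$ grew roughly as $\ln L$, whereas it tends to a constant in the DP and parity-conserving classes. They ascribed the growth to two sectors within the active phase: a reactive one, containing at least one pair, and a purely diffusive one. Noh and Park [7] also noted that solitary particles come to dominate averages over surviving samples. De Oliveira and Dickman [8] excluded the diffusive sector from the dynamics and reached $L=40960$. They found convergent moment ratios for pairs and considered the anomaly resolved, although the ratio for particles was still rising.

All of this evidence is numerical. Analytical results exist for related models on the complete graph [9,10]; in particular, Vezzani *et al.* [10] obtained diverging moment ratios for birth-death chains whose transition to the absorbing state is suppressed. Our aim is to establish the anomaly in the PCPD itself, and to find its exact form in a solvable limit.

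The model is defined on a ring of $L\ge6$ sites, each holding at most one particle. Every pair *fires* at unit rate. With probability $p$ the firing annihilates the pair. Otherwise one of the two sites next to the pair is chosen at random and, if vacant, filled. Every particle attempts to hop to a random neighboring site at rate $D>0$. We write $n$ and $n_p$ for the numbers of particles and pairs, and $\rho=n/L$.

For $0<p<1$ the configurations with $n\ge2$ all communicate. By the Perron–Frobenius theorem there is then a unique quasistationary (QS) distribution $P$, which describes surviving samples at long times [11]. It is positive and continuous in $p$. An overline denotes its averages, and $\tau$ its lifetime. If $\mathcal L$ is the generator and $\Phi$ vanishes on absorbing states, then

$$\overline{\mathcal L\Phi}=-\overline\Phi/\tau,\qquad E_P\!\int_0^\infty\!\Phi\,dt=\tau\,\overline\Phi .\tag{1}$$

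Let $P_\infty(p)$ be the probability that a single pair on the infinite line is never absorbed; note that $P_\infty(0)=1$. Let $p_c$ be the supremum of the rates at which $\overline n\to\infty$ with $L$. We call the transition *continuous* if $P_\infty(p)=0$ for all $p\ge p_c$. Spreading simulations support this property [3,7], but we do not prove it.

We obtain three results.

(i) Fix $D$, and let $L\to\infty$ with $p\to p^*<1$, where $P_\infty(p^*)=0$. Then for every fixed $k$,

$$W_k\equiv\sum_{j=3}^k(j-2)P(n=j)\le A\,P(n>k)+o(1),\qquad A=\frac{3\pi^2}{12-\pi^2}<14 .\tag{2}$$

Thus at least $1/15$ of the weight outside the two-particle states escapes beyond every fixed $k$.

(ii) Fix $D$ and any $a>2$, and let $p_L$ be the largest annihilation rate at which $\overline n=a$. This finite-size transition point exists for large $L$. If the transition is continuous, then

$$m(p_L)\to\infty .\tag{3}$$

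(iii) Let $D\to\infty$ first, so that the critical point is $p=1/3$ [2]. At this point, as $L\to\infty$,

$$\tau\simeq4L,\qquad m\simeq\frac{16\,\pi^{7/2}\,\mathbf K(1/3)}{\Gamma(1/4)^7}\,(3L)^{1/4}=0.2437\,L^{1/4}.\tag{4}$$

Here $\mathbf K(\xi)=\int_0^{\pi/2}(1-\xi\sin^2\theta)^{-1/2}d\theta$, and $\mathbf E$ will denote the corresponding elliptic integral of the second kind.

We begin with two elementary bounds, valid for all $p$ and $D$. The separation of two particles performs a random walk, at rate $D$ in each direction, until it equals $1$ or $L-1$. The probability that this has not happened decays at rate $2D\{1-\cos[\pi/(L-2)]\}$. No survival probability decays more slowly than $e^{-t/\tau}$, so

$$\tau\ge\frac{(L-2)^2}{\pi^2D}.\tag{5}$$

The $L^2$ time scale is familiar from the inactive phase [2], but Eq. (5) also holds at $p_c$. Estimates of the dynamic exponent below 2 therefore cannot describe the asymptotic lifetime of the full process.

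The second bound counts reactions. Whenever a firing occurs with $n\le M$ and no block is in progress, start a block of $M$ consecutive firings. With probability $p^M$ they are all annihilations, and the process is absorbed. The mean number of blocks is thus at most $p^{-M}$. Since $n_p$ is the firing rate, from any initial state

$$E\!\int_0^\infty\! n_p\,\mathbf 1(n\le M)\,dt\le R\equiv Mp^{-M}.\tag{6}$$

By Eqs. (1) and (5), reactive states with $n\le\ln L/\ln(1/p)$ have total weight $O(L^{-1}\ln L)$ at fixed $p$. States with few particles are therefore almost entirely in the diffusive sector.

To prove Eq. (2) we use a function of the interparticle distances, in the spirit of the interval method for coalescing walks [12]. Let $g_1,\dots,g_n$ be the distances between successive particles, so that $\sum g_i=L$. Define

$$f=\sum_i\varphi(g_i),\qquad \varphi(g)=\frac{Lg}{4}-\frac{g^2}{2}\quad(0\le g\le L/2),\qquad\varphi(L-g)=-\varphi(g).$$

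Then $f=0$ for $n\le2$, and $|\varphi'|\le L/4$.

If three nonnegative numbers sum to $L$, their values of $\varphi$ have a nonnegative sum. This is clear when none exceeds $L/2$. Otherwise the sum equals the product of the two smaller numbers. Equivalently, $\varphi$ is subadditive on $[0,L]$. Hence $f\ge0$, and annihilation, which merges gaps, never increases $f$.

If no gap exceeds $L/2$, then $f=L^2/4-\frac12\sum g_i^2\le(L^2/4)(1-2/n)$. If one gap does, let $G<L/2$ be the sum of the others. Then $f=\frac12(G^2-\sum' g_i^2)\le(L^2/8)(n-2)/(n-1)$, where the primed sum omits the large gap. In both cases

$$f\le L^2/4,\qquad f\le(n-2)L^2/12 .\tag{7}$$

If no hop were blocked, hopping would contribute $D\sum_i\nabla^2\varphi(g_i)$ to $\mathcal Lf$, where $\nabla^2$ is the second difference. The function $\nabla^2\varphi$ is nondecreasing, odd about $L/2$, and equal to $-1$ for $g\le L/2-1$. The two largest gaps thus give a nonpositive sum. Each of the others is at most $L/3$ and gives $-1$.

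Each pair blocks two hops of rate $D/2$, and creates particles at rate at most 1. Each such move changes $f$ by at most $L/2$. For $n\ge2$ we conclude that

$$\mathcal Lf\le-D(n-2)+Bn_p,\qquad B=(1+D)L/2 .\tag{8}$$

Now fix $k<M$. Let $u=u(k,M)<1$ be the largest probability, over initial states with at most $k$ particles, that $n$ ever exceeds $M$. For an initial configuration $\eta$ put

$$H(\eta)=D\,E_\eta\!\int_0^\infty(n-2)\,\mathbf 1(2\le n\le k)\,dt .$$

By the Markov property, its maximum $H^*$ is attained at a configuration with $n\le k$. For any such configuration, integrate Eq. (8) until $n$ exceeds $M$ or the process is absorbed. Using Eq. (6), we get

$$H(\eta)\le f(\eta)+BR+uH^*,\qquad\text{so that}\qquad H^*\le\frac{L^2/4+BR}{1-u}.$$

We average over $P$, bounding $H$ by $H^*$ when $n>k$. Equations (1) and (7) give

$$\left(D\tau-L^2/12\right)W_k\le BR+\left[u+P(n>k)\right]H^* .$$

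The left side is useful because $\pi^2<12$. Inserting Eq. (5), we obtain

$$W_k\le\frac{A\left[u+P(n>k)\right]+O(1/L)}{1-u}.\tag{9}$$

The error is uniform for fixed $M$ and $D$, and $p$ bounded away from zero. No assumption about the transition has been made so far.

Equation (2) follows once we show that $U_k\equiv\lim_{M\to\infty}\limsup_{L\to\infty}u(k,M)$ vanishes when $P_\infty(p^*)=0$. Any finite configuration with $n\ge2$ can be reached from a pair, so at $p^*$ all finite configurations on the line are absorbed with probability one. We use induction on $k$, starting from $U_1=0$.

Suppose that $U_k>\omega>0$. Then there are sizes $L_j\to\infty$, and configurations $\eta_j$ with at most $k$ particles, from which $n$ exceeds $j$ with probability greater than $\omega$. Since $n$ is constant until a pair forms, we may take $\eta_j$ to contain a pair. Along a subsequence each gap is either constant or divergent. Cutting at the divergent gaps leaves at most $k-1$ fixed clusters, because one of them contains the pair.

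Over a fixed time $t_0$ these clusters evolve, as $j\to\infty$, like independent processes on the line with parameter $p^*$. The probability that $n$ exceeds $j$ during this time tends to zero. For $t_0$ large, with limiting probability at least $1-\omega/2$, each cluster is reduced to at most one particle. Hence $\omega\le\omega/2+U_{k-1}=\omega/2$, a contradiction. This proves (i).

We turn to the moment ratio, and first locate $p_L$. As $p\to0$ at fixed $L$, the decay rate $1/\tau\le3p$ vanishes. Then $P$ tends to the only active stationary state of the dynamics without annihilation, which is the full ring. Thus $\overline n\to L$.

For $p>1/3$ we have $\mathcal Ln\le(1-3p)n_p$, and resetting $n$ to zero upon absorption preserves this inequality. Equation (1) gives $\tau\,\overline{n_p}\le\overline n/(3p-1)$. Averaging Eq. (8) then yields

$$\left(D\tau-L^2/12\right)(\overline n-2)\le B\,\overline n/(3p-1).$$

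So $\overline n=2+O(1/L)$, uniformly for $p$ above any fixed number greater than $1/3$. By continuity $p_L$ exists for large $L$, and each of its limit points $p^*$ lies in $[p_c,1/3]$.

If the transition is continuous, Eq. (2) applies along every convergent subsequence of $p_L$. Therefore

$$a-2\le W_k+\overline{n\,\mathbf 1(n>k)}\le\left(\frac{A}{k^2}+\frac1k\right)\overline{n^2}+o(1).\tag{10}$$

As $k$ is arbitrary, $\overline{n^2}\to\infty$ while $\overline n=a$. This proves (ii). Since $P(n>k)\le a/k$, Eq. (2) also shows that $P(n=2)\to1$ at $p_L$. The divergence comes from rare states with many particles, superposed on a background of two random walkers.

Part of this conclusion survives without continuity. Take $a=3$ and a subsequence with $p_L\to p^*=1/3-\Delta$. Suppose $\Delta<1/12$, and choose $\gamma>6\Delta$. For large $L$,

$$\mathcal Le^{-\gamma n}\ge\gamma\,n_pe^{-\gamma n}(3p-1+2p\gamma)\ge0 .$$

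Optional stopping gives $u\le(1-e^{-\gamma k})/(1-e^{-\gamma M})$. For $k=\lfloor1/(50\gamma)\rfloor$ and $M$ large, this is below $1/40$. Using Eq. (9) in the first inequality of Eq. (10) then gives $0.6\le(15/k^2+1/k)\,\overline{n^2}$ whenever $k\ge2$. Since $m\ge1$ always, we have unconditionally

$$\liminf m(p_L)\ge c/(1/3-p^*),$$

with an absolute constant $c>0$. The critical line is expected to approach $1/3$ as $D$ grows [2,5].

We now solve the limit of fast diffusion. When $D\to\infty$ at fixed $L$, any limit of $P$ is invariant under hopping, hence uniform at given $n$. Summing the QS equations at given $n$ removes the hopping terms. The limit is thus the QS distribution of the chain with rates

$$n\to n-2:\ \ p\,\frac{n(n-1)}{L-1},\qquad n\to n+1:\ \ (1-p)(1-\epsilon_n)\frac{n(n-1)}{L-1},\qquad\epsilon_n=\frac{n-2}{L-2}.$$

Set $p=1/3$ and $\mu=(L-1)/\tau$. The exit rate from $n=2$ gives $\mu\le2$.

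We also have $\mu\ge1/4$. To see this, let $h(n)=\sqrt{n-1/2}$ for $n\ge2$, with $h(0)=h(1)=0$. Since $h$ is increasing,

$$(L-1)\mathcal Lh\le\tfrac13n(n-1)\left[2h(n+1)+h(n-2)-3h(n)\right].$$

For $n\ge3$ put $\zeta=1/(n-1/2)$. The bound $2\sqrt{1+\zeta}+\sqrt{1-2\zeta}-3\le-\frac34\zeta^2-\frac38\zeta^3$ shows that the right side is at most $-\frac14(1-\zeta^2/4)(1+\zeta/2)h\le-h/4$. For $n=2$ it equals $\frac23(2\sqrt{5/3}-3)h<-h/4$. Equation (1) then gives the claim, and we write $\mu=1/4+\kappa^2$.

Write $P_n$ for the probability of $n$ particles, and define

$$T_n=\sum_{j>n}P_j,\qquad F_n=n(n-1)P_n,\qquad Y_n=(2F_n+F_{n+1})/3 .$$

Applying Eq. (1) to the indicator of having more than $n$ particles gives, for $n\ge1$,

$$Y_{n+1}-Y_n=\mu T_n-\tfrac23\epsilon_nF_n,\qquad T_{n+1}-T_n=-\frac{F_{n+1}}{n(n+1)}.\tag{11}$$

In particular, $F_2+F_3=3\mu$.

Since $0\le F_n\le3Y_n/2$, the first equation yields $|Y_{n+j}-Y_n|\le C(1+j)^3(T_n+nY_n/L)$. Here and below $C$ denotes constants independent of $L$. The inverse relation $F_n=\frac32\sum_{j\ge0}(-\frac12)^jY_{n+j}$ then shows that $F_n$ and $F_{n+1}$ both equal $Y_n+O(T_n+Y_n/n)$, for $n$ up to any fixed multiple of $\sqrt L$.

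In that range we use the variables

$$s_n=\sqrt n\,T_n,\qquad v_n=s_n/2-Y_n/\sqrt n,\qquad r_n=s_n+|v_n| ,$$

in which Eq. (11) becomes

$$\begin{aligned}s_{n+1}-s_n&=\frac{v_n}{n}+O(r_n/n^2),\\ v_{n+1}-v_n&=-\frac{\kappa^2s_n}{n}+\frac{n}{3L}(s_n-2v_n)+O(r_n/n^2).\end{aligned}\tag{12}$$

Let $n_1=\lfloor L^{1/4}\rfloor$. On any fixed window of $\ln(n/n_1)$, the solution divided by $r_{n_1}$ converges along subsequences to a nonzero solution of $d^2s/d(\ln n)^2=-\kappa^2s$. As $s_n$ cannot change sign, $\kappa\to0$. This proves $\tau\simeq4L$.

The regions $n=O(1)$ and $n=O(\sqrt L)$ are linked by the nearly conserved amplitude $Q_n=(v_n^2+\kappa^2s_n^2)^{1/2}$. By Eq. (12),

$$|Q_{n+1}-Q_n|\le C(n^{-2}+n/L)(s_n+Q_n).$$

Consider an interval of $n$ with an endpoint $n_*$, on which $Q$ has maximum $\hat Q$. The first line of Eq. (12) gives $s_n\le C(s_{n_*}+\hat Q)(1+|\ln(n/n_*)|)$. The total variation of $Q$ on the interval is therefore at most

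$$C(s_{n_*}+\hat Q)\sum_n(n^{-2}+n/L)\left(1+|\ln(n/n_*)|\right).$$

The sum is small on $[n_*,n_1]$ if $n_*$ is large and fixed. It is also small on $[n_1,n_*]$ if $n_*=\lfloor\delta\sqrt L\rfloor$ with $\delta$ small. In either case $\hat Q\le Cr_{n_*}$.

At fixed $n_*$, Eq. (11) shows that $r_{n_*}$ is bounded. At $n_*=\lfloor\delta\sqrt L\rfloor$, Eq. (12) shows that it is comparable to $Z\equiv r_{\lfloor\sqrt L\rfloor}$. Hence

$$s_n\le C\ln n\quad(2\le n\le n_1),\qquad s_n\le CZ\left[1+\ln(\sqrt L/n)\right]\quad(n_1\le n\le\sqrt L),\tag{13}$$

and $Q_{n_1}\le CZ$. Summing the increments of $Q$ again with these bounds gives, for fixed $n$ and small fixed $\delta$,

$$Q_{n_1}=Q_n+O(n^{-1}\ln n)+o(1)=Q_{\lfloor\delta\sqrt L\rfloor}+Z\left[O(\delta^2\ln\delta^{-1})+o(1)\right].\tag{14}$$

We treat the region $n=O(1)$ with a generating function, as is usual for branching processes with quadratic rates [13]. By Eq. (13), any subsequential limit of $P_n$ is normalized. It satisfies the QS equations with $\epsilon_n=0$ and $\mu=1/4$, namely $\frac23F_{n-1}+\frac13F_{n+2}-F_n=-P_n/4$. The function $\Psi(x)=\frac43(F_2+F_3x)-\sum_nP_nx^n$ therefore obeys

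$$(1-x)^2(1+2x)\,\Psi''=-\tfrac34\Psi .$$

It is analytic for $|x|<1$, so $\Psi(-1/2)=0$. This fixes the solution up to a factor, which is set by $\Psi(0)+\Psi'(0)=\frac43(F_2+F_3)=1$. The result is

$$\Psi=\frac{\sqrt{6(1-\xi)}}{\mathbf K(1/3)}\left[\mathbf K(\xi)-\mathbf E(\xi)\right],\qquad\xi=\frac{1+2x}{3},\tag{15}$$

as one checks using $\frac{d}{d\xi}(\mathbf K-\mathbf E)=\mathbf E/[2(1-\xi)]$ and $\frac{d}{d\xi}\mathbf E=(\mathbf E-\mathbf K)/2\xi$. The particle number thus has a size-independent limit law. For example, $P_2\to\frac34[1-\mathbf E(1/3)/\mathbf K(1/3)]=0.1313$.

For this limit law, Eqs. (12) and (13) show that $v_n$ converges to some $v_\infty$ and that $s_n/\ln n\to v_\infty$. As $x\to1$, Eq. (15) gives

$$\sum_nT_nx^n\simeq\frac{(1-x)^{-1/2}}{\mathbf K(1/3)}\ln\frac1{1-x}.$$

Comparing the two statements, we find $v_\infty=1/[\sqrt\pi\,\mathbf K(1/3)]$. By Eq. (14), $Q_{n_1}\to v_\infty$. In particular, $Z$ stays bounded away from zero.

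In the region $n=O(\sqrt L)$ put $y=n^2/3L$. By Eq. (12), $s_n/Z$ and $v_n/Z$ converge along subsequences to $S(y)$ and $2yS'(y)$, where $S\not\equiv0$ solves

$$yS''+(1+y)S'-S/4=0 .$$

One solution is $e^{-y}U(\frac54,1,y)$, with $U$ the Tricomi function [14]. Any independent solution grows as $y^{1/4}$.

To exclude growth, apply Eq. (1) to $n^q$, with $q\ge1$ an integer. The terms of order $n^{q+1}$ in $(L-1)\mathcal Ln^q$ that do not involve $\epsilon_n$ cancel at $p=1/3$. What remains gives $\overline{n^{q+2}}\le CL\,\overline{n^q}$. States with $n>\Lambda\sqrt L$ thus contribute at most a fraction $C/\Lambda^2$ of $\overline{n^q}$. Taking $\Lambda$ large and using Eq. (13), we obtain $\overline n\le CZL^{1/4}$. Markov's inequality then gives $S\le Cy^{-1/4}$.

It follows that $S=\alpha e^{-y}U(\frac54,1,y)$ with $\alpha>0$. As $y\to0$, $2yS'\to-2\alpha/\Gamma(5/4)$. Letting $L\to\infty$ and then $\delta\to0$ in Eq. (14) yields $2\alpha Z/\Gamma(5/4)\to v_\infty$. The limit is therefore the same along all subsequences, and

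$$T_n\simeq b\,n^{-1/2}e^{-y}U(\tfrac54,1,y),\qquad b=\frac{\Gamma(5/4)}{2\sqrt\pi\,\mathbf K(1/3)}=0.14747 .\tag{16}$$

We may insert Eq. (16) in $\overline{n^q}=\sum_{j\ge0}[(j+1)^q-j^q]T_j$, since Eq. (13) controls small $y$ and the moment inequality controls large $y$. With the integral $\int_0^\infty y^{\sigma-1}e^{-y}U(\frac54,1,y)\,dy=\Gamma(\sigma)^2/\Gamma(\sigma+\frac54)$ [14], we obtain all the moments:

$$\overline{n^q}\simeq b\,(3L)^\sigma\,\frac{\Gamma(\sigma)^2}{\Gamma(q/2)},\qquad\sigma=\frac{2q-1}{4}.\tag{17}$$

The cases $q=1$ and $q=2$, together with $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$, give Eq. (4). This proves (iii).

The same solution describes the reactive sector. At given $y$ the probability of having a pair tends to $1-e^{-3y}$. It is also at most $n^2/(L-1)$, so by Eq. (13) the region of small $y$ is negligible. We use the identity [14]

$$-\frac{d}{dy}\left[y^{-1/4}e^{-y}U(\tfrac54,1,y)\right]=y^{-5/4}e^{-y}U(\tfrac14,1,y).$$

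It shows that the reactive sector has weight of order $L^{-1/4}$. Within the sector, the distribution of $y$ converges, with all its moments, to a density proportional to

$$(1-e^{-3y})\,y^{-5/4}e^{-y}\,U(\tfrac14,1,y).\tag{18}$$

The reactive sector therefore obeys ordinary finite-size scaling and has a finite moment ratio. Table I compares the two ensembles.

In summary, we have shown that at no diffusion rate can the PCPD have both a continuous transition and a moment ratio bounded uniformly in $p$ and $L$. For fast diffusion we have found the critical distribution exactly. There $m$ diverges as a power of $L$, and restriction to the reactive sector restores scaling. In this limit an unbounded ratio, as reported in Ref. [6], coexists with finite ratios of the kind reported in Ref. [8].

At finite $D$ the results have limits. Continuity of the transition remains a hypothesis in Eq. (3). The divergence is proved at $p_L$ rather than at $p_c$ itself, and without a rate. The exponent $1/4$ is derived only when $D\to\infty$ precedes $L\to\infty$, and Eq. (5) shows that these limits do not commute. The growth law at finite $D$, and the universality class of the reactive sector, remain open.

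| Ensemble | Weight | $\overline\rho$ | $m$ | Distribution |
|---|---|---|---|---|
| All surviving states | 1 | $1.439\,L^{-3/4}$ | $0.2437\,L^{1/4}$ | Eqs. (15), (16) |
| Reactive sector | $\propto L^{-1/4}$ | $\propto L^{-1/2}$ | finite limit | Eq. (18) |

Table I. Asymptotic critical behavior of the PCPD in the limit of fast diffusion.

---

[1] M. J. Howard and U. C. Täuber, J. Phys. A **30**, 7721 (1997).

[2] E. Carlon, M. Henkel, and U. Schollwöck, Phys. Rev. E **63**, 036101 (2001).

[3] M. Henkel and H. Hinrichsen, J. Phys. A **37**, R117 (2004).

[4] R. D. Schram and G. T. Barkema, arXiv:1202.4930.

[5] S.-C. Park, Phys. Rev. E **90**, 052115 (2014).

[6] R. Dickman and M. A. F. de Menezes, Phys. Rev. E **66**, 045101(R) (2002).

[7] J. D. Noh and H. Park, Phys. Rev. E **69**, 016122 (2004).

[8] M. M. de Oliveira and R. Dickman, Phys. Rev. E **74**, 011124 (2006).

[9] R. Dickman and R. Vidigal, J. Phys. A **35**, 1147 (2002).

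[10] A. Vezzani, M. A. Muñoz, and R. Burioni, arXiv:2210.03504.

[11] S. Méléard and D. Villemonais, Probab. Surv. **9**, 340 (2012).

[12] C. R. Doering and D. ben-Avraham, Phys. Rev. A **38**, 3035 (1988).

[13] A. Chen, Y. Chen, W.-J. Gao, and X. Wu, "Sturm–Liouville theory and decay parameter for quadratic Markov branching processes," J. Appl. Probab. (2023).

[14] *NIST Handbook of Mathematical Functions*, edited by F. W. J. Olver *et al.* (Cambridge University Press, 2010), Chaps. 13 and 19.
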